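\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Convex Ancient Free Boundary CSF via Weighted Areas]{A Short Proof of the Classification of Convex Ancient Free Boundary Curve Shortening Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using weighted areas, we give a short proof of the Bourni--Burns--Catron classification of convex ancient free boundary curve shortening flows in strictly convex domains.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Curve shortening flow moves a planar curve with velocity equal to its curvature vector $\vec\kappa$. By the theorems of Gage--Hamilton \cite{GH} and Grayson \cite{Gr}, it shrinks every closed embedded curve to a round point. A solution is \emph{ancient} if it is defined for all sufficiently negative times. The convex ancient solutions in the plane were classified in \cite{DHS,BLT}.

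Throughout, $\Omega\subset\R^2$ is a compact, \emph{strictly convex} domain. As in \cite[Section 2.1]{BBC}, this means that $\partial\Omega$ is smooth and its curvature $\kappa^\Omega$ is positive. Let $\nu^\Omega$ be the outward unit normal. A family of arcs $\Gamma_t=X([-1,1],t)$ in $\Omega$ solves the \emph{free boundary} curve shortening flow if
\begin{equation}\label{flow}
\begin{cases}
\partial_tX=\vec\kappa,\\
\Gamma_t\text{ meets }\partial\Omega\text{ orthogonally at its endpoints.}
\end{cases}
\end{equation}
A solution is \emph{convex} if each $\Gamma_t$ is the relative boundary in $\Omega$ of a convex region $\Omega_t$, and \emph{locally uniformly convex} if its curvature is positive.\footnote{Nothing is lost by considering only arcs. A closed convex curve loses area at the rate $2\pi$, so it cannot belong to an ancient solution in $\Omega$. The relative boundary of a convex region cannot contain two free boundary arcs with positive curvature, since their four right angles already account for a total turning of $2\pi$.} We do not distinguish between reparametrisations, and ancient solutions are continued to their maximal time. The stationary solutions are the \emph{diameters} of $\Omega$, the chords that are orthogonal to $\partial\Omega$ at both ends.

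The basic theory of \eqref{flow} is due to Stahl \cite{St1,St2}. Bourni and Langford \cite{BL} classified the convex ancient solutions in the disc, and Bourni, Burns and Catron \cite{BBC} then obtained the following theorem, of which we give a new proof.

\begin{thm}\label{main}
Let $D$ be a diameter of $\Omega$. On each side of $D$ there is, up to time translation, exactly one convex, locally uniformly convex ancient solution of \eqref{flow}, and it converges to $D$ as $t\to-\infty$. Every convex, locally uniformly convex ancient solution in $\Omega$ arises in this way from some diameter.
\end{thm}

We keep the plan of \cite{BL,BBC}: take a limit of old-but-not-ancient solutions, find the asymptotics of the height, and compare time translates. In \cite{BBC}, the first two steps rest on circular barriers, Angenent ovals fitted to $\partial\Omega$, Sturm's theorem, a chain of curvature estimates and a weak limit in the linearised problem. Here all of this is replaced by one integration by parts. We weight the area between $D$ and $\Gamma_t$ by the eigenfunctions of the linearised problem, and show that the resulting numbers $a_j(t)$ satisfy
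\[
\frac{da_j}{dt}=\mu_ja_j+O(a_0^2),\qquad \mu_0>\mu_1>\cdots,\quad \mu_0>0.
\]
The error involves only $a_0$, and convexity controls it with no curvature estimate. The equation for $a_0$ gives the lifespan bound needed for existence. The whole system gives the asymptotics of every convex ancient solution at once, and hence uniqueness. The behaviour of the flow at its final time plays no role.

Projection onto eigenfunctions is a classical device. It was applied to ancient flows out of minimal submanifolds by Choi and Mantoulidis \cite{CM}, and in the free boundary setting by Bourni and Franz \cite{BF}. The latter construct a mean convex ancient flow out of any unstable free boundary minimal hypersurface, and prove its uniqueness when the hypersurface is nondegenerate. Their proofs use Schauder theory and the Merle--Zaag lemma, and their Theorem B leaves out degenerate diameters, such as those of the disc. Our argument does not distinguish this case. Correcting the first eigenfunction to meet the boundary condition, as we do in Lemma \ref{old}, is also an idea found in \cite{BF}. Area and centre of mass stand in for Fourier modes in the work of Bourni, Burns and Langford \cite{BBL} on the shrinking semicircle. Finally, Lemma \ref{tso} uses Tso's test function \cite{Tso}, and Lemma \ref{back} follows the area argument of \cite[Lemma 3.1]{BL}.

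\section{Existence}

Let $s$ be arclength on $\Gamma_t$, running from one endpoint $p_-$ to the other endpoint $p_+$. Let $\tau=X_s$, and let $\nu$ be the unit normal pointing into $\Omega_t$, so that $\vec\kappa=\kappa\nu$ and $\tau(p_\pm)=\pm\nu^\Omega(p_\pm)$. We recall the identities
\begin{equation}\label{evol}
\begin{gathered}
\partial_t\,ds=-\kappa^2ds,\qquad \nu_t=-\kappa_s\tau,\qquad \kappa_t=\kappa_{ss}+\kappa^3,\\
\pm\kappa_s=\kappa^\Omega\kappa\quad\text{at }p_\pm .
\end{gathered}
\end{equation}
The last one is the time derivative of the boundary condition. Apart from the maximum principle, we take only the following standard facts about the flow from the literature.

\begin{thm}[Stahl \cite{St1,St2}]\label{stahl}
Let $\Gamma_0\subset\Omega$ be a smooth, convex, locally uniformly convex arc meeting $\partial\Omega$ orthogonally at its endpoints.
\begin{enumerate}
\item There is a unique maximal solution $\{\Gamma_t\}_{t\in[0,T)}$ of \eqref{flow} starting from $\Gamma_0$. It is smooth for $t>0$, it is of class $C^{2,1}$ up to $t=0$, and it stays convex and locally uniformly convex.
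\item If $T<\infty$, the curvature is unbounded as $t\to T$.
\item If $\kappa\le K$ and the length lies in $[K^{-1},K]$ throughout $[t-1,t]$, then $|\partial_s^m\kappa(\cdot,t)|\le C(m,K,\Omega)$ for every $m$.
\end{enumerate}
\end{thm}

\subsection{Weighted areas}\label{areas}

Fix a diameter $D$ and one of its sides. After a similarity of the plane, $D=[-1,1]\times\{0\}$ and the chosen side is $\{y>0\}$. Then $\Omega\subset\{|x|\le1\}$, and near $\pm e_1$ the boundary is given by
\[
x=\pm(1-g_\pm(y)),\qquad g_\pm(0)=g_\pm'(0)=0,\qquad g_\pm''(0)=k_\pm>0,
\]
where $k_\pm=\kappa^\Omega(\pm e_1)$. The linearisation of \eqref{flow} at $D$ leads to the eigenvalue problem
\begin{equation}\label{robin}
\ph''=\mu\ph\ \text{ on }[-1,1],\qquad \ph'(\pm1)=\pm k_\pm\ph(\pm1).
\end{equation}
By Sturm--Liouville theory \cite[Chapters 7 and 8]{CL}, it has simple eigenvalues $\mu_0>\mu_1>\cdots$, whose eigenfunctions $\ph_0,\ph_1,\dots$ form an orthonormal basis of $L^2(-1,1)$, and we may take $\ph_0>0$ on $[-1,1]$. Moreover $\mu_0>0$, because
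\[
\mu_0\int_{-1}^1\ph_0\,dx=k_+\ph_0(1)+k_-\ph_0(-1)>0.
\]

Let $\delta>0$ be a small constant depending on $\Omega$ and $D$, which we will decrease finitely many times. In this section, the constants $C$ and those implicit in $O(\cdot)$ depend only on $\Omega$, $D$ and the index $j$, if one is present.

\begin{defi}
A \emph{low arc} is the graph $\Gamma$ of a smooth function $u:[x_-,x_+]\to(0,\delta]$ such that $u_{xx}>0$ and, with $y_\pm=u(x_\pm)$,
\begin{equation}\label{bc}
x_\pm=\pm(1-g_\pm(y_\pm)),\qquad u_x(x_\pm)=\pm g_\pm'(y_\pm).
\end{equation}
Its \emph{height} is $h=\max u=\max\{y_-,y_+\}$. A solution is \emph{low} at the times when $\Gamma_t$ is a low arc.
\end{defi}

Condition \eqref{bc} says that $\Gamma$ meets $\partial\Omega$ orthogonally near $\pm e_1$. A low arc lies between $D$ and its own chord, so it is contained in $\Omega$, and it cuts off a convex region above it. Taylor expansion in \eqref{bc} and the monotonicity of $u_x$ give
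\begin{equation}\label{taylor}
x_\pm=\pm1+O(h^2),\qquad u_x(x_\pm)=\pm k_\pm y_\pm+O(h^2),\qquad |u_x|\le Ch.
\end{equation}
We extend $u$ to a continuous function on $[-1,1]$ which is constant on $[-1,x_-]$ and on $[x_+,1]$. The region between $D$ and $\Gamma$ is then $R=\{(x,y)\in\Omega:0<y<u(x)\}$, and its \emph{weighted areas} are
\[
a_j=\iint_R\ph_j(x)\,dx\,dy,\qquad j\ge0.
\]

\begin{lem}\label{static}
Every low arc satisfies
\begin{gather}
a_j=\int_{-1}^1u\ph_j\,dx+O(h^3),\label{coef}\\
C^{-1}h\le a_0\le Ch,\label{comp}\\
\int_\Gamma\ph_j\kappa\,ds=\mu_ja_j+O(h^2).\label{key}
\end{gather}
\end{lem}

\begin{proof}
The region $R$ consists of the subgraph of $u$ over $[x_-,x_+]$ and two pieces of width $O(h^2)$ and height at most $h$. So $a_j$ equals the integral of $u\ph_j$ over either $[x_-,x_+]$ or $[-1,1]$, up to an error $O(h^3)$. This proves \eqref{coef}.

The function $u$ is positive and $Ch$-Lipschitz with maximum $h$, so $u\ge h/2$ on an interval of length at least $C^{-1}$. Since $\min\ph_0>0$, \eqref{comp} follows from \eqref{coef} once $\delta$ is small.

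For \eqref{key}, note that $\kappa\,ds=(1+u_x^2)^{-1}u_{xx}\,dx$. By convexity, $\int_{x_-}^{x_+}|u_{xx}|\,dx=u_x(x_+)-u_x(x_-)=O(h)$. Hence
\begin{align*}
\int_\Gamma\ph_j\kappa\,ds&=\int_{x_-}^{x_+}\ph_ju_{xx}\,dx+O(h^3)\\
&=\Big[\ph_ju_x-\ph_j'u\Big]_{x_-}^{x_+}+\mu_j\int_{x_-}^{x_+}u\ph_j\,dx+O(h^3).
\end{align*}
By \eqref{taylor} and \eqref{robin}, the value of the bracket at $x_\pm$ is
\[
y_\pm\big(\pm k_\pm\ph_j(\pm1)-\ph_j'(\pm1)\big)+O(h^2)=O(h^2).\qedhere
\]
\end{proof}

Along a low solution, the only moving part of $\partial R$ is $\Gamma_t$, and its outward normal speed is $\kappa$. So the left side of \eqref{key} is $da_j/dt$, and by \eqref{comp},
\begin{equation}\label{ode}
\frac{da_j}{dt}=\mu_ja_j+O(a_0^2).
\end{equation}
Taking $j=0$ and decreasing $\delta$, we obtain in particular
\begin{equation}\label{growth}
\frac{\mu_0}{2}\le\frac{d}{dt}\log a_0\le2\mu_0 .
\end{equation}

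\subsection{Old-but-not-ancient solutions}

To pass to a limit we need a crude curvature bound.

\begin{lem}\label{tso}
If a solution is low for $t\in[0,t_1]$, then on this interval
\[
\kappa\le4\max\Big\{\max_{\Gamma_0}\kappa,\ \max_{\partial\Omega}\kappa^\Omega,\ 2\Big\}.
\]
\end{lem}

\begin{proof}
Let $w=\langle2e_2-X,\nu\rangle-1$. By \eqref{evol},
\[
w_s=\kappa\langle X-2e_2,\tau\rangle,\qquad w_t-w_{ss}=\kappa^2(w+1)-2\kappa .
\]
By \eqref{taylor}, $w=1+O(h)$ and $\langle X-2e_2,\tau\rangle=x+O(h)$. So for small $\delta$ we have $\frac12\le w\le2$ everywhere, and $\pm w_s\ge\kappa/2$ at $p_\pm$.

Consider a point where $W=\kappa/w$ attains its maximum over the whole time interval. If it occurs at $t=0$, then $W\le2\max_{\Gamma_0}\kappa$. If it is an endpoint $p_\pm$ at a later time, then
\[
0\le\pm(\log W)_s\le\kappa^\Omega-\tfrac12W,
\]
so $W\le2\max\kappa^\Omega$. Otherwise $\kappa_s/\kappa=w_s/w$ at this point, and
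\[
0\le(\partial_t-\partial_s^2)\log W=\kappa^2-\frac{\kappa^2(w+1)-2\kappa}{w}=\frac{\kappa(2-\kappa)}{w},
\]
so $\kappa\le2$ and $W\le4$ there. The lemma follows since $\kappa\le2W$.
\end{proof}

From now on $\delta$ is fixed.

\begin{lem}\label{old}
For small $\e>0$ there are low solutions $\{\Gamma^\e_t\}_{t\in[-T_\e,0]}$, with $T_\e\to\infty$ as $\e\to0$, such that $\kappa\le C$ and
\begin{equation}\label{height}
C^{-1}\delta e^{2\mu_0t}\le h(t)\le C\delta e^{\mu_0t/2}.
\end{equation}
\end{lem}

\begin{proof}
Put $y_\pm=\e\ph_0(\pm1)$ and $x_\pm=\pm(1-g_\pm(y_\pm))=\pm1+O(\e^2)$. By \eqref{robin},
\[
\e\ph_0(x_\pm)=y_\pm+O(\e^2),\qquad \e\ph_0'(x_\pm)=\pm g_\pm'(y_\pm)+O(\e^2).
\]
By Hermite interpolation, there is a cubic polynomial $P_\e$ with coefficients $O(\e^2)$ such that $u=\e\ph_0+P_\e$ takes the values $y_\pm$ and has the slopes $\pm g_\pm'(y_\pm)$ at $x_\pm$. Both $\ph_0$ and $\ph_0''=\mu_0\ph_0$ are positive on $[-1,1]$. So for small $\e$ the graph of $u$ is a low arc whose height and curvature are $O(\e)$.

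Evolve this arc by Theorem \ref{stahl}. We claim that the solution is low until an endpoint reaches height $\delta$. The endpoints move along $\partial\Omega$ with nonzero velocity $\kappa\nu$, so they keep moving upwards. The angle $\theta$ from $e_1$ to $\tau$, chosen continuously in space and time, therefore equals $\pm\arctan g_\pm'(y_\pm(t))$ at $p_\pm$. As $\theta_s=\kappa>0$, we get $|\theta|<\pi/2$, so $\Gamma_t$ is a graph with $u_{xx}>0$. It stays above $D$ because $\partial_t\langle X,e_2\rangle=\kappa\cos\theta>0$. This proves the claim.

While the solution is low, its curvature is at most $C$ by Lemma \ref{tso}, so it cannot become singular. It cannot be low forever, since $a_0\le C\delta$ and $a_0$ grows exponentially by \eqref{growth}. Hence $h$ reaches $\delta$ at a first time $T_\e$. By \eqref{comp} and \eqref{growth}, $\delta\le C\e e^{2\mu_0T_\e}$, so $T_\e\to\infty$. Translate $T_\e$ to time $0$. Integrating \eqref{growth} from $t$ to $0$ and using \eqref{comp} gives \eqref{height}.
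\end{proof}

\begin{prop}\label{exist}
There is a convex, locally uniformly convex ancient solution which lies in $\{y>0\}$ and converges to $D$ as $t\to-\infty$.
\end{prop}

\begin{proof}
Parametrise each $\{\Gamma_t^\e\}$ so that $\Gamma^\e_0$ has constant speed. The lengths are close to $2$ and the curvatures are uniformly bounded. By Theorem \ref{stahl}(3) and the Arzel\`a--Ascoli theorem, a subsequence converges smoothly on compact time intervals to a solution on $(-\infty,0]$. Its curves are graphs of convex functions $u\ge0$ satisfying \eqref{bc} and \eqref{height}. In particular they converge to $D$ as $t\to-\infty$.

None of these curves is straight, since $h>0$ implies
\[
u_x(x_+)-u_x(x_-)=g_+'(y_+)+g_-'(y_-)>0.
\]
The strong maximum principle and the Hopf lemma, applied to \eqref{evol}, therefore give $\kappa>0$ everywhere. Then $\partial_t\langle X,e_2\rangle>0$, so $u>0$ and the solution is low. Continue it to its maximal time by Theorem \ref{stahl}. It remains in $\{y>0\}$ because the regions $\Omega_t$ decrease.
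\end{proof}

\section{Asymptotics for the Height}

The next result applies to any low ancient solution, not only to the one just constructed.

\begin{prop}\label{asymp}
If a solution is low for all $t\le t_0$, then there is $A>0$ such that
\[
e^{-\mu_0t}u(\cdot,t)\to A\ph_0\quad\text{uniformly on $[-1,1]$ as }t\to-\infty .
\]
\end{prop}

\begin{proof}
In this proof, constants may also depend on the solution. By \eqref{growth}, $a_0=O(e^{\mu_0t/2})$. By \eqref{ode}, the derivative of $\log a_0-\mu_0t$ is $O(a_0)$, which is integrable on $(-\infty,t_0]$. Hence
\[
e^{-\mu_0t}a_0\to A\in(0,\infty).
\]
It follows from \eqref{comp} and \eqref{coef} that $h$ and each $a_j$ are $O(e^{\mu_0t})$.

Let $j\ge1$. Since $\mu_j<\mu_0$, we have $e^{-\mu_jt}a_j\to0$ as $t\to-\infty$. By \eqref{ode},
\[
\frac{d}{dt}\big(e^{-\mu_jt}a_j\big)=O\big(e^{(2\mu_0-\mu_j)t}\big),
\]
and $2\mu_0-\mu_j>0$. Integrating from $-\infty$ gives $a_j=O(e^{2\mu_0t})$, so that $e^{-\mu_0t}a_j\to0$.

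By \eqref{taylor}, the functions $e^{-\mu_0t}u(\cdot,t)$ are uniformly bounded and uniformly Lipschitz. So every sequence of times tending to $-\infty$ has a subsequence along which they converge uniformly. By \eqref{coef}, the limit has coefficients $A,0,0,\dots$ in the basis $\ph_0,\ph_1,\ph_2,\dots$. Thus every such limit is $A\ph_0$.
\end{proof}

\begin{remark}
Since $\ph_0'$ changes sign, $\ph_0$ is a multiple of $\cosh(\lambda(x-\xi))$ for some $\xi\in(-1,1)$, where $\lambda=\sqrt{\mu_0}$. The boundary conditions read $\lambda\tanh(\lambda(1\mp\xi))=k_\pm$. Hence $\lambda>\max\{k_+,k_-\}$ and
\[
\lambda^2-\lambda(k_++k_-)\coth2\lambda+k_+k_-=0,
\]
so $\lambda$ is the constant $\lambda_0$ of \cite{BBC}.
\end{remark}

\section{Uniqueness}

We first show that Proposition \ref{asymp} covers all the solutions to be classified.

\begin{lem}\label{back}
Every convex, locally uniformly convex ancient solution converges to a diameter as $t\to-\infty$. It lies on one side of this diameter for all time and, in the corresponding coordinates of Section \ref{areas}, it is low for all sufficiently negative $t$.
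\end{lem}

\begin{proof}
Let $\Theta(t)=\int_{\Gamma_t}\kappa\,ds$. The endpoints move with speed $\kappa$, so \eqref{evol} gives
\[
\frac{d}{dt}|\Omega_t|=-\Theta,\qquad
\frac{d\Theta}{dt}=\kappa^\Omega(p_+)\Big|\frac{dp_+}{dt}\Big|+\kappa^\Omega(p_-)\Big|\frac{dp_-}{dt}\Big|.
\]
As $|\Omega_t|\le|\Omega|$, the positive increasing function $\Theta$ is integrable near $-\infty$, and so it tends to $0$. Since $\min\kappa^\Omega>0$, the second identity then shows that the endpoints travel a finite distance as $t\to-\infty$. Thus $p_\pm$ converge to points $q_\pm\in\partial\Omega$.

The tangent $\tau$ turns by $\Theta$ along $\Gamma_t$ and equals $\pm\nu^\Omega$ at $p_\pm$. It therefore converges uniformly to a constant vector $e$, with $\nu^\Omega(q_\pm)=\pm e$. In particular $q_+\ne q_-$. Since $p_+-p_-=\int_{\Gamma_t}\tau\,ds$, the chord from $q_-$ to $q_+$ has direction $e$. So this chord is a diameter, and $\Gamma_t$ converges to it in $C^1$.

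Choose coordinates in which $q_\pm=\pm e_1$ and $\nu\to e_2$. For very negative $t$, the arc $\Gamma_t$ is the graph of a function $u$ satisfying $u_{xx}>0$, $|u|\le\delta$ and \eqref{bc}. For these times $\langle X,e_2\rangle$ is strictly increasing in $t$, and it tends to $0$ as $t\to-\infty$. Hence $u>0$ and $\Gamma_t$ is low. The regions $\Omega_t$ decrease, so the solution stays in $\{y>0\}$ afterwards.
\end{proof}

We also need the avoidance principle, whose usual proof works in a strictly convex domain.

\begin{lem}\label{avoid}
Two solutions in $\Omega$ that are disjoint at some time remain disjoint while both exist.
\end{lem}

\begin{proof}
Let $d(t)$ be the distance between $\Gamma_t$ and $\tilde\Gamma_t$. Suppose that $d(t)>0$ is attained at $p\in\Gamma_t$ and $q\in\tilde\Gamma_t$. If $p$ were an endpoint, strict convexity would give $\langle q-p,\nu^\Omega(p)\rangle<0$. Moving $p$ along $\Gamma_t$, in the direction $-\nu^\Omega(p)$, would then bring it closer to $q$. So $p$ is not an endpoint, and neither is $q$.

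The tangents at $p$ and $q$ are therefore parallel. Moving both points at unit speed in the same direction, the second derivative test gives $\langle\vec\kappa(p)-\vec\kappa(q),p-q\rangle\ge0$. It follows that the locally Lipschitz function $d$ has $d'\ge0$ at almost every time when it is positive, so it cannot reach zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist} provides a solution on each side of $D$ converging to $D$. By Lemma \ref{back}, every convex, locally uniformly convex ancient solution lies on one side of some diameter. It remains to show that two such solutions $\{\Gamma_t\}$ and $\{\tilde\Gamma_t\}$ lying in $\{y\ge0\}$ differ by a time translation.

The backward limit of each is a diameter contained in $\{y\ge0\}$, and the outward normals at its ends are opposite. The map $\nu^\Omega$ sends $\partial\Omega\cap\{y\ge0\}$ bijectively onto the closed upper unit semicircle, whose only opposite points are $\pm e_1$. So both limits are $D$, and by Lemma \ref{back} both solutions are low for very negative times.

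Translating time by $t_1$ multiplies the constant $A$ in Proposition \ref{asymp} by $e^{\mu_0t_1}$. We may therefore assume that $A=1$ for both solutions. Choose $t_0$ such that both are low for $t\le t_0$, and let $r>0$. Then
\[
e^{-\mu_0t}\big(u(\cdot,t)-\tilde u(\cdot,t-r)\big)\to(1-e^{-\mu_0r})\ph_0>0
\]
uniformly on $[-1,1]$ as $t\to-\infty$. Thus $\tilde\Gamma_{t-r}$ lies strictly below $\Gamma_t$ for all sufficiently negative $t$, and by Lemma \ref{avoid} for all $t\le t_0$. Letting $r\to0$ gives $\tilde u\le u$ for $t\le t_0$, and exchanging the solutions gives the opposite inequality. Hence $\Gamma_t=\tilde\Gamma_t$ for $t\le t_0$, and then for all $t$ by the uniqueness in Theorem \ref{stahl}(1).
\end{proof}

\end{document}
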